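\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ihat}{\hat{\iota}}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\pmcg}{PMap}
\DeclareMathOperator{\tr}{tr}

\title{Braided multitwists via the Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of De Pool's classification of the pairs of multitwists that satisfy the braid relation. The main step is a count of the fixed points of their product.
\end{abstract}

\maketitle

\section{Introduction}

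Consider the mapping class group $\mcg(S)$ of an orientable surface $S$, where punctures and boundary are allowed. Two multitwists $\tau_A,\tau_B\in\mcg(S)$ are called \emph{braided} when $\tau_A\tau_B\tau_A=\tau_B\tau_A\tau_B$. There is an evident supply of such pairs.

\begin{example}\label{ex:standard}
If $i(a,b)=1$, then the Dehn twists $\delta_a,\delta_b$ are braided, and so are their inverses. The relation survives if we multiply together several pairs of this kind supported in disjoint one-holed tori. It also survives if we then multiply both elements by one multitwist supported away from these tori.
\end{example}

We give a new proof that there are no other examples.

\begin{theorem}[De Pool \cite{DP}]\label{thm:main}
Any two braided multitwists on an orientable surface $S$ can be written as
\[
\tau_A=\delta_{a_1}^{n_1}\cdots\delta_{a_k}^{n_k}\,\tau_C,\qquad
\tau_B=\delta_{b_1}^{n_1}\cdots\delta_{b_k}^{n_k}\,\tau_C .
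\]
Here $n_j=\pm1$ and $i(a_j,b_j)=1$ for each $j$, all other pairs among the curves $a_1,\dots,a_k,b_1,\dots,b_k$ are disjoint, and $\tau_C$ is a multitwist along curves disjoint from all of these.
\end{theorem}

The theorem is used in \cite{DP} to describe the homomorphisms from braid groups that take generators to multitwists, and in \cite{DP2} to classify homomorphisms between pure mapping class groups. The case of two Dehn twists is due to McCarthy \cite[Lemma 4.3]{McC}, and that of their powers to Ivanov and McCarthy \cite{IM}. Groups generated by two positive multitwists were studied by Hamidi-Tehrani \cite{HT} and Leininger \cite{Lei}. As noted in \cite{DP}, Leininger's work covers the positive case, so the difficulty lies in exponents of mixed sign.

The proof in \cite{DP} sorts the curves into five types, using an intersection formula for multitwists of mixed sign. It then determines the $\tau_A\tau_B\tau_A$-orbits type by type, through a study of curve configurations in punctured tori. We need neither the formula (see Remark \ref{rmk:formula}), nor the types, nor the analysis of orbits.

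Instead we pass to a connected surface filled by the curves, say of genus $g$ with $p$ punctures. There $\tau_A\tau_B$ is periodic and fixes every puncture. The braid relation forces its trace on the homology of the closed surface to be at least $g$, so the Lefschetz formula gives
\[
p\le 2-g .
\]
This leaves the torus with at most one puncture, where each multitwist has a single curve, and the closed surface of genus two, which we exclude by looking at its six Weierstrass points.

The criterion \eqref{eq:criterion} and the removal of common curves are as in \cite{DP}, and the final computation on the torus is McCarthy's. Margalit \cite{Mar} studied relations between two Dehn twists through the homology of a neighbourhood of their curves. Counting fixed points of periodic maps is a standard device: it shows that the Torelli group is torsion free \cite[Chapter 6]{FM}, and Castel \cite{Cas} applies it to representations of braid groups.

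\section{Preliminaries}

Mapping classes preserve orientation and fix the boundary pointwise. A \emph{curve} is an isotopy class of simple closed curves bounding neither a disk nor a once-punctured disk. A \emph{multitwist} is a product $\tau_A=\prod_{a\in A}\delta_a^{n_a}$, where $A$ is a finite set of pairwise disjoint curves and the exponents $n_a$ are nonzero integers. A multitwist determines its curves and their exponents \cite[Lemma 3.17]{FM}, and $f\delta_af^{-1}=\delta_{f\cdot a}$ for every mapping class $f$.

\subsection{Intersection and homology formulas}

For all curves $a,b,c$ and all $n\in\Z$, we have \cite[Propositions 3.2 and 3.4]{FM}
\begin{align}
i(\delta_c^n\cdot a,\,a)&=|n|\,i(a,c)^2,\label{eq:square}\\
i(\delta_c^n\cdot a,\,b)&\ge |n|\,i(a,c)\,i(b,c)-i(a,b).\label{eq:lower}
\end{align}
Write $\ihat$ for the algebraic intersection number. By \cite[Proposition 6.3]{FM}, the multitwist $\tau_A$ acts on first homology as $1+X$, where
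\begin{equation}\label{eq:homology}
Xv=\sum_{a\in A}n_a\,\ihat(v,[a])\,[a].
\end{equation}
Since the curves of $A$ are disjoint, $X^2=0$, whatever the signs of the exponents.

\begin{remark}\label{rmk:formula}
The intersection formula mentioned in the introduction, as stated in Proposition 2.2 of the arXiv version of \cite{DP}, implies
\[
i(a,\tau_C\cdot a)\ge\sum_{c\in C}\bigl(|n_c|\,i(a,c)-1\bigr)\,i(a,c).
\]
This can fail for mixed signs. On a twice-punctured torus, let $\tau_C=\delta_{c_1}\delta_{c_2}^{-1}$ push one puncture around a simple loop of class $(0,1)$, and let $a$ be a curve of class $(2,1)$ crossing that loop twice. The right side equals $4$. Now displace a copy of $a$ slightly in the direction of the push. The push drags two fingers out of this copy, of which one meets $a$ in two points and the other misses $a$. So the left side is at most $2$. Nothing below depends on this remark.
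\end{remark}

\subsection{Periodic mapping classes}

Let $\Sigma$ be obtained from a closed connected oriented surface $\overline\Sigma$ by removing finitely many points, and assume $\chi(\Sigma)<0$. A set of curves \emph{fills} $\Sigma$ if, in minimal position, it cuts $\Sigma$ into disks and once-punctured disks. We use three classical facts.

\begin{itemize}
\item \emph{Alexander method} \cite[Proposition 2.8]{FM}. Let $A$ and $B$ each be a set of pairwise disjoint curves. If $A\cup B$ fills $\Sigma$, then any mapping class preserving $A$ and $B$ has finite order.
\item \emph{Nielsen realization} \cite[Theorem 7.1]{FM}. An element of finite order in $\mcg(\Sigma)$ is represented by a finite order automorphism of $\overline\Sigma$, for some complex structure.
\item \emph{Lefschetz formula.} If such an automorphism $\phi$ is not the identity, then it is a nontrivial rotation near each fixed point. Each fixed point therefore has index $1$, and there are exactly $2-\tr\bigl(\phi_*\,|\,H_1(\overline\Sigma;\Z)\bigr)$ of them.
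\end{itemize}

\subsection{The closed surface of genus two}\label{sec:genus2facts}

Let $\Sigma$ be closed of genus two, so that a multitwist has at most three curves. The quotient of $\Sigma$ by the hyperelliptic involution is a sphere with a set $W$ of six branch points. By Birman and Hilden \cite{BH} (see also \cite[Section 9.4]{FM}), there is a homomorphism
\[
\mcg(\Sigma)\to\mcg(S^2\setminus W),\qquad f\mapsto\bar f,
\]
whose kernel is generated by the involution. In particular $\mcg(\Sigma)$ acts on $W$. In a hyperbolic metric the involution preserves every simple closed geodesic \cite{HS}. Distinct disjoint curves thus have disjoint images in the sphere, and these images are as follows.

\begin{itemize}
\item A nonseparating curve $a$ covers an arc joining a pair $W_a\subset W$, and $\bar\delta_a$ is the half twist along this arc. So $\delta_a$ acts on $W$ as the transposition of $W_a$, and $\bar\delta_a^{\,2}$ is the twist along a curve enclosing $W_a$.
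\item A separating curve $a$ covers a curve $c$ that splits $W$ into two triples, and $\bar\delta_a=\delta_c^2$.
\end{itemize}

If $a$ and $b$ are distinct nonseparating geodesics, the involution pairs off the points of $a\cap b$ that do not lie over $W$. Hence
\begin{equation}\label{eq:parity}
i(a,b)\equiv|W_a\cap W_b|\pmod 2 .
\end{equation}

Finally, we recall the usual winding number homomorphisms on the group $\pmcg(S^2\setminus W)$ of mapping classes that fix each puncture.

\begin{lemma}\label{lem:winding}
Give each unordered pair of distinct points of $W$ a real weight $w(u,v)$, so that $\sum_{v\ne u}w(u,v)=0$ for every $u$. For $U\subset W$, let $w(U)$ be the total weight of the pairs contained in $U$. Then there is a homomorphism $\omega\colon\pmcg(S^2\setminus W)\to\R$ such that $\omega(\delta_c)=w(U)$ whenever $U$ is the set of punctures on one side of the curve $c$.
\end{lemma}

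\begin{proof}
Summing the hypothesis over $u\in U$ gives $2w(U)=-\sum_{u\in U,\,v\notin U}w(u,v)$, so $w(U)=w(W\setminus U)$. Call one puncture $\infty$. Then $\pmcg(S^2\setminus W)$ is the pure braid group on the other five points modulo the full twist \cite[Chapter 9]{FM}. The winding number $\ell_{uv}$ of two strands is a homomorphism on the pure braid group. It takes the value $1$ on $\delta_c$ if $c$ encloses both $u$ and $v$, and $0$ otherwise. So $\omega=\sum w(u,v)\,\ell_{uv}$ has the required values on twists. It descends to the quotient because its value on the full twist is $w(W\setminus\{\infty\})=w(\{\infty\})=0$.
\end{proof}

\section{Proof of Main Result}

Given two multitwists $\tau_A,\tau_B$, we always write $h=\tau_A\tau_B$. The braid relation reads $h\tau_Ah^{-1}=\tau_B$, so it holds if and only if
\begin{equation}\label{eq:criterion}
a\mapsto h\cdot a\ \text{ is a bijection $A\to B$ that preserves exponents.}
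\end{equation}
In that case, as in the braid group on three strands, $h^3=(\tau_A\tau_B\tau_A)^2$ commutes with $\tau_A$ and $\tau_B$, and
\begin{equation}\label{eq:cube}
h^3=\tau_A^2\tau_B\tau_A^2\tau_B=\tau_A^2\cdot(h\tau_A^2h^{-1})\cdot(h^{-1}\tau_A^2h).
\end{equation}

\subsection{Reducing to filling multitwists}

Let $\mathcal G$ be the graph with vertex set $A\cup B$ in which two curves are adjacent when their intersection number is positive. We first split the braid relation along the components of $\mathcal G$. For a component $K$, we write $\tau_{A\cap K}$ and $\tau_{B\cap K}$ for the factors of $\tau_A$ and $\tau_B$ along the curves of $K$.

\begin{lemma}\label{lem:components}
Let $\tau_A,\tau_B$ be braided. Every isolated vertex of $\mathcal G$ occurs in both multitwists with the same exponent. For every component $K$ of $\mathcal G$, the multitwists $\tau_{A\cap K},\tau_{B\cap K}$ are braided.
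\end{lemma}

\begin{proof}
An isolated vertex is fixed by $h$, so the first claim follows from \eqref{eq:criterion}.

Let $h_K=\tau_{A\cap K}\tau_{B\cap K}$ and $a\in A\cap K$. Twists along vertices outside $K$ fix $a$ and commute with twists along vertices of $K$, so $h\cdot a=h_K\cdot a$. Since $h_K$ fixes the vertices outside $K$, the curve $h\cdot a$ is disjoint from all of them. If $h\cdot a$ were outside $K$, it would therefore be isolated, hence fixed by $h$, hence equal to $a\in K$, which is absurd. Thus $h$ maps $A\cap K$ into $B\cap K$. This holds for every $K$ and $h\cdot A=B$, so all these maps are onto. Hence $h_K$ satisfies \eqref{eq:criterion}.
\end{proof}

\begin{definition}
Let $\Sigma$ be a closed connected oriented surface with $p\geq 0$ points removed. Two multitwists $\tau_A,\tau_B\in\mcg(\Sigma)$ are \emph{filling} if $A\cup B$ fills $\Sigma$ and $\mathcal G$ is connected with at least one edge.
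\end{definition}

\begin{lemma}\label{lem:fill}
Let $\tau_A,\tau_B\in\mcg(S)$ be braided, and suppose that $\mathcal G$ is connected with at least one edge. Then the same curves and exponents define filling braided multitwists on an open subsurface $\Sigma\subset S$, with the same intersection numbers.
\end{lemma}

\begin{proof}
Put the curves in minimal position. Let $N$ be a closed regular neighbourhood of their union, together with all complementary components that are disks. Then $N$ is compact and connected, and no component of $\partial N$ bounds a disk in $S$. Let $\Sigma$ be the interior of $N$, viewed as a punctured surface. The curves fill $\Sigma$. They are essential, distinct and in minimal position in $\Sigma$, because they are so in $S$.

It remains to verify \eqref{eq:criterion} in $\Sigma$. Represent $h$ by twists supported in $\Sigma$, and let $a\in A$. The curve $h(a)\subset\Sigma$ is isotopic in $S$ to the corresponding $b\in B$. Such an isotopy can be carried out by removing bigons with $b$ and then crossing an annulus \cite[Section 1.2]{FM}. A component of $\partial N$ inside one of these regions would bound a disk or be isotopic to $b$. The latter is also impossible, since $b$ has positive intersection number with a curve of $A$. So the isotopy stays in $\Sigma$.
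\end{proof}

\subsection{The genus is at most two}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:lefschetz}
If $\tau_A,\tau_B\in\mcg(\Sigma)$ are filling and braided, then $\Sigma$ is a torus with at most one puncture or a closed surface of genus two. In the second case, $\tau_A-1$ has rank at least two on $H_1(\Sigma;\Z/\ell)$ for every prime $\ell$.
\end{proposition}

\begin{proof}
Let $\Sigma$ have genus $g$ and $p$ punctures. A sphere with at most three punctures carries no curves, and the closed torus is allowed, so we may assume $\chi(\Sigma)<0$.

Since $h^3$ commutes with both multitwists, it preserves $A$ and $B$. By the Alexander method, $h$ has finite order. It is nontrivial because $h\cdot A=B\neq A$, and it fixes every puncture because it is a product of Dehn twists. Nielsen realization and the Lefschetz formula give
\begin{equation}\label{eq:fixed}
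p\le 2-\tr h_*,
\end{equation}
where $h_*$ is the action on $H_1(\overline\Sigma;\Z)\cong\Z^{2g}$.

Write the actions of $\tau_A$ and $\tau_B$ as $1+X$ and $1+Y$. As $X^2=Y^2=0$, the braid relation expands to
\[
X+XYX=Y+YXY .
\]
Multiplying on the left by $X$ gives $0=XY+(XY)^2$. So $-XY$ is a projection, and its trace equals its rank $r$. Since $X^2=0$, the rank of $X$ is at most $g$, and so $r\le g$. The nilpotent maps $X$ and $Y$ have trace zero, and therefore
\[
\tr h_*=\tr(1+X+Y+XY)=2g-r .
\]
Now \eqref{eq:fixed} gives $p\le 2-2g+r\le 2-g$. As $\chi(\Sigma)<0$, either $(g,p)=(1,1)$, or $(g,p)=(2,0)$ and $r=2$. In the second case the integral projection $-XY$ has rank two modulo every prime, so $X$ has rank at least two modulo every prime.
\end{proof}

\subsection{Genus two does not occur}

\begin{proposition}\label{prop:genus2}
There are no filling braided multitwists on the closed surface of genus two.
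\end{proposition}

\begin{proof}
Suppose that $\tau_A,\tau_B$ are such a pair. We use the notation of Section \ref{sec:genus2facts}.

\smallskip
\emph{Step 1: the action on $W$.}
Each multitwist acts on $W$ as a product of disjoint transpositions, one for each nonseparating curve with odd exponent. By \eqref{eq:cube}, $h^3$ acts trivially on $W$. As before $h$ has finite order, so $\bar h$ is represented by a M\"obius transformation. The cube of this transformation fixes six points, so $\bar h^3=1$. Also $\bar h\ne1$, since the hyperelliptic involution fixes every curve and $h$ does not. So $h$ fixes at most two points of $W$, and must act as two $3$-cycles.

On $W$, the element $h$ is the product of the involutions $\tau_A$ and $\tau_B$, so $\tau_A$ conjugates it to its inverse. We can therefore label the points of $W$ as $p_j,q_j$ with $j\in\Z/3$, so that $h$ adds $1$ to each index and $\tau_A$ acts as
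\[
(p_1\,p_2)(q_1\,q_2)\qquad\text{or}\qquad(p_0\,q_0)(p_1\,q_2)(p_2\,q_1),
\]
according to whether it preserves or exchanges the two cycles.

\smallskip
\emph{Step 2: $\tau_A$ has two curves, with opposite exponents.}
For any real numbers $s,t_0,t_1,t_2$ with $2s+t_0+t_1+t_2=0$, apply Lemma \ref{lem:winding} to the weights
\[
w(p_i,p_j)=w(q_i,q_j)=s,\qquad w(p_i,q_j)=t_{j-i}.
\]
These weights are invariant under $h$. Hence $\omega$ takes the same value on the images of the three factors in \eqref{eq:cube}. Since $\bar h^3=1$, this value is zero:
\begin{equation}\label{eq:balance}
\sum_{a\in A}n_a\,\omega(\bar\delta_a^{\,2})=0 .
\end{equation}
Here $\omega(\bar\delta_a^{\,2})$ equals $w(W_a)$ if $a$ is nonseparating, and $4w(U)$ if $a$ is separating and $U$ is one of its two triples.

If $\tau_A$ acts as the second permutation, then $A$ consists of three nonseparating curves, whose pairs have weights $t_0,t_1,t_2$. These numbers are arbitrary, so \eqref{eq:balance} makes all three exponents vanish, a contradiction.

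So $A$ contains curves $a_1,a_2$ with $W_{a_1}=\{p_1,p_2\}$ and $W_{a_2}=\{q_1,q_2\}$. Call their exponents $n_1,n_2$. Suppose that $A$ has a third curve, with exponent $n_3$. Its image misses the arcs of $a_1$ and $a_2$. It is thus nonseparating with pair $\{p_0,q_0\}$, or separating with triple $\{p_1,p_2,q_0\}$, or separating with triple $\{p_0,p_1,p_2\}$. In the first two cases, \eqref{eq:balance} with $(s,t_0,t_1,t_2)=(0,2,-1,-1)$ gives $n_3=0$. In the last case, \eqref{eq:balance} with $s=1$ gives
\[
n_1+n_2+12n_3=0 .
\]
The third curve is then null-homologous, so by \eqref{eq:homology} and the rank statement in Proposition \ref{prop:lefschetz}, no prime divides $n_1$ or $n_2$. Thus $|n_1+n_2|\le2$, and again $n_3=0$. We conclude that $A=\{a_1,a_2\}$, and now \eqref{eq:balance} gives $n_2=-n_1$.

\smallskip
\emph{Step 3: $\mathcal G$ is disconnected.}
Put $n=n_1$ and $b_j=h\cdot a_j$, so that $\tau_B=\delta_{b_1}^{n}\delta_{b_2}^{-n}$. We have $W_{b_1}=\{p_2,p_0\}$ and $W_{b_2}=\{q_2,q_0\}$. By \eqref{eq:parity}, the number $x=i(a_1,b_1)$ is odd and $y=i(a_1,b_2)$ is even. Since $\tau_A$ fixes $a_1$,
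\[
x=i(\tau_A\tau_B\cdot a_1,\,a_1)=i(\tau_B\cdot a_1,\,a_1)=i(\delta_{b_1}^n\cdot a_1,\ \delta_{b_2}^n\cdot a_1).
\]
The curve $\delta_{b_2}^n\cdot a_1$ has intersection number $x$ with $b_1$ and, by \eqref{eq:square}, intersection number $|n|y^2$ with $a_1$. So \eqref{eq:lower} bounds the right side from below by $|n|(x^2-y^2)$. With the roles of $b_1$ and $b_2$ exchanged, it gives the lower bound $|n|(y^2-x^2)$. As $x\neq y$, we obtain
\[
x\ge|x-y|\,(x+y)\ge x+y .
\]
Hence $i(a_1,b_2)=0$, and by symmetry $i(a_2,b_1)=0$. This contradicts the connectedness of $\mathcal G$.
\end{proof}

Only the torus remains, and the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:components}, the isolated vertices of $\mathcal G$ contribute a common factor $\tau_C$ to $\tau_A$ and $\tau_B$. Let $K$ be any other component. By Lemmas \ref{lem:components} and \ref{lem:fill}, it gives filling braided multitwists on a surface $\Sigma$. By Propositions \ref{prop:lefschetz} and \ref{prop:genus2}, $\Sigma$ is a torus with at most one puncture.

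Any two distinct curves on such a torus intersect. So $K$ consists of one curve $a\in A$ and one curve $b\in B$. By \eqref{eq:criterion} they have the same exponent $n$, and $b=\delta_a^n\delta_b^n\cdot a$. Formula \eqref{eq:square} now gives
\[
0<i(a,b)=i(a,\,\delta_b^n\cdot a)=|n|\,i(a,b)^2 ,
\]
so $|n|=i(a,b)=1$. Curves in different components of $\mathcal G$ are disjoint, which completes the proof.
\end{proof}

\end{document}
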